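\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\mk}{\textsc{MinKnap}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}

\title{\textbf{On separating bounded pitch inequalities\\
for min-knapsack by a shortest path}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Faenza, Malinovi\'c, Mastrolilli and Svensson proved that the pitch-1 and
pitch-2 inequalities of min-knapsack can be approximately separated in
polynomial time. We give a short, self-contained proof: a violated inequality
can be rounded to a grid, and a single shortest path computation searches the
whole grid. Neither a classification of pitch-2 inequalities nor a knapsack
subroutine is needed, and the method extends to every fixed pitch. We also
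give a direct proof of their result that CG closures of fixed rank have
unbounded integrality gap.
\end{abstract}

\section{Introduction}

Given nonnegative costs $c$ and profits $p$, the min-knapsack problem (\mk) is
\begin{equation}\label{eq:mink}
\min c^Tx \;\;\hbox{ s.t. }\;\; p^Tx\geq 1,\; x\in\{0,1\}^n.
\end{equation}
Its natural linear relaxation can be arbitrarily weak, so one looks for
families of valid inequalities that strengthen it and can be separated
efficiently. Knapsack cover inequalities are the best known example
\cite{CFLP}. Another is given by the inequalities of \emph{bounded pitch},
introduced by Bienstock and Zuckerberg \cite{BZ04,BZ06}. For these, exact
separation is NP-hard already at pitch 1 \cite{KNT,FMMS}.

The main theorem of Faenza, Malinovi\'c, Mastrolilli and Svensson
\cite[Theorem~2]{FMMS} provides an approximate separation algorithm, called a
\emph{$(1+\epsilon)$-oracle}, for pitch at most 2. Their proof first
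classifies the pitch-2 inequalities, showing that coefficients in $\{0,1,2\}$
suffice. It then encodes separation as a parametric family of \mk\ problems,
reduces the family to $n+1$ members, and applies an FPTAS to each. Finally, a
case analysis moves the resulting point back into the unit cube. Bienstock and
Zuckerberg \cite{BZ18} later gave an approximate separation algorithm for
inequalities with coefficients in $\{0,\dots,q\}$, for fixed $q$; see also
the joint paper \cite{BFMMSZ}. The treatment of pitch 2 in \cite{BZ18} again
rests on the reduction to coefficients in $\{0,1,2\}$, followed by a
monotonicity property and $n$ knapsack problems.

Here we avoid the classification and the knapsack subproblems, by running a
dynamic program on the unknown inequality itself. Rounding its coefficients up
keeps it valid and does not increase its pitch; see Section~\ref{sec:round}.
For pitch at most 2, the best profit of a point that it cuts off can be
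accumulated one coefficient at a time, and becomes the length of a path; see
Section~\ref{sec:path}. These two observations are the whole proof, and the
running time is polynomial in both $n$ and $1/\epsilon$.

The remaining sections are not needed for the main theorem.
In Section~\ref{sec:higher} we obtain a $(1+\epsilon)$-oracle for every fixed
pitch, a statement that we have not seen before. In Section~\ref{sec:CG} we
give a direct proof of the lower bound of \cite{FMMS} for Chv\'atal-Gomory
(CG) closures, with an explicit dependence on the number of rounds.

The individual devices have precedents. Rounding followed by dynamic
programming is the classical approach to knapsack of Ibarra and Kim \cite{IK}.
Inequalities are rounded to a grid of constant size in \cite{BFHW}, in the
study of CG closures. Deleting the variables that a point sets to 1 is a
standard step in work on bounded pitch \cite{BZ18,FHW}. The summary of an
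inequality used in Section~\ref{sec:higher} is adapted from the
\emph{types} and \emph{signatures} of \cite{BZ18}.

\section{Basics}\label{sec:basics}

We assume $p\in\Q^n$, and sort the items so that
$p_1\geq p_2\geq\dots\geq p_n\geq 0$. The \emph{natural relaxation} of
\eqref{eq:mink} is $P=\{x\in[0,1]^n: p^Tx\geq 1\}$. We write
$w(S)=\sum_{i\in S}w_i$ and $\supp(w)=\{i: w_i\neq 0\}$. Minima of vectors are
taken componentwise.

An inequality is \emph{valid} if it holds on $P\cap\{0,1\}^n$. An inequality
$w^Tx\geq\beta$ with $w\geq 0$ and $\beta>0$ has \emph{pitch at most $k$} if
$w(S)\geq\beta$ for every $S\subseteq\supp(w)$ with $|S|=k$. Let ${\cal F}_k$
consist of the inequalities defining $P$ and all valid inequalities of pitch
at most $k$.

Following \cite{FMMS}, a \emph{$(1+\epsilon)$-oracle} for ${\cal F}_k$
receives a point $\bar x$ and returns one of the following, in polynomial
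time for fixed $\epsilon>0$:
\begin{itemize}
\item a member of ${\cal F}_k$ that $\bar x$ violates;
\item a point $\bar y$ with $\bar x\leq\bar y\leq(1+\epsilon)\bar x$ that
satisfies every member of ${\cal F}_k$.
\end{itemize}
We take the data to be rational and, without loss of generality,
$\epsilon\leq 1$.

\section{A $(1+\epsilon)$-oracle for pitch at most 2}\label{sec:oracle}

The goal of this section is the main theorem of \cite{FMMS}, in the following
form.

\begin{theorem}\label{thm:main}
For every \mk\ instance, ${\cal F}_2$ has a $(1+\epsilon)$-oracle. It uses
$O(n^2/\epsilon^3)$ arithmetic operations, on numbers of polynomial size.
\end{theorem}

\subsection{Rounding a violated inequality}\label{sec:round}

This step is the same for every pitch $k$. Fix $\bar x\in[0,1]^n$, and set
\[
N=\lceil 2k(1+1/\epsilon)\rceil,\qquad
\bar y=\min\{\one,(1+\epsilon)\bar x\}.
\]
Call $a\in\{0,1,\dots,N\}^n$ a \emph{witness} if $a^Tx\geq N$ is a valid
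inequality of pitch at most $k$ and
\begin{equation}\label{eq:cost}
\sum_{i=1}^n\lceil n\,a_i\bar x_i\rceil<nN.
\end{equation}
By \eqref{eq:cost}, the inequality of a witness is violated by $\bar x$.

\begin{lemma}\label{lem:round}
If $\bar y$ violates a valid inequality of pitch at most $k$, then there is a
witness.
\end{lemma}

\begin{proof}
Let $v^Tx\geq\beta$ be the violated inequality and $J=\{i:\bar y_i=1\}$. Then
\[
0\leq\sum_{i\notin J}v_i\bar y_i<\beta-v(J).
\]
The inequality $\sum_{i\notin J}v_ix_i\geq\beta-v(J)$ is valid, because
$x\leq\one$. It has pitch at most $k$, because we only deleted terms and
lowered the right-hand side. Scale it to the form $w^Tx\geq 1$. Since
$\bar y_i=(1+\epsilon)\bar x_i$ for $i\notin J$, we have
$w^T\bar x<1/(1+\epsilon)$.

Put $a_i=\min\{N,\lceil Nw_i\rceil\}$. Then $\supp(a)=\supp(w)$, and
$w(S)\geq 1$ implies $a(S)\geq N$ for every $S\subseteq[n]$. Hence
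$a^Tx\geq N$ is valid and has pitch at most $k$.

It remains to check \eqref{eq:cost}. At most $k-1$ indices have $0<w_i<1/k$,
and the indices with $w_i\geq 1/k$ have total $\bar x$-value at most
$k\,w^T\bar x<k$. So $\bar x(\supp(w))<2k-1$, and
\[
\frac1n\sum_{i=1}^n\lceil n\,a_i\bar x_i\rceil
\;\leq\; a^T\bar x+1
\;\leq\; Nw^T\bar x+\bar x(\supp(w))+1
\;<\;\frac{N}{1+\epsilon}+2k\;\leq\; N.\qedhere
\]
\end{proof}

\subsection{Finding a witness}\label{sec:path}

\begin{lemma}\label{lem:path}
For $k=2$, one can find a witness, or conclude that none exists, with
$O(n^2N^3)$ arithmetic operations.
\end{lemma}

\begin{proof}
Let $a\in\{0,\dots,N\}^n$ be such that $a^Tx\geq N$ has pitch at most 2, and
call item $i$ \emph{light} if $0<a_i<N$. A 0/1 point violates this inequality
exactly when it takes from $\supp(a)$ either nothing or a single light item.
As the items are sorted, the largest profit of a violating 0/1 point is
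\[
L(a)=\sum_{i:\,a_i=0}p_i\;+\;p_j,
\]
where $j$ is the first light item (omit $p_j$ if there is none). Thus
$a^Tx\geq N$ is valid if and only if $L(a)<1$.

We choose $a_1,\dots,a_n$ in turn and remember two numbers: the partial sum
$s$ in \eqref{eq:cost}, and the minimum $m$ of $N$ and the nonzero
coefficients chosen so far. Formally, take the acyclic digraph with integer
nodes $(i,s,m)$, where $0\leq i\leq n$, $0\leq s<nN$ and $1\leq m\leq N$. The
arcs leaving $(i-1,s,m)$ are labelled by values of $a_i$:
\begin{itemize}
\item The arc $a_i=0$ goes to $(i,s,m)$ and has length $p_i$.
\item The arc $a_i\in[N]$ is present if $a_i+m\geq N$ and
$s':=s+\lceil n\,a_i\bar x_i\rceil<nN$. It goes to $(i,s',\min\{m,a_i\})$.
Its length is $p_i$ if $a_i<m=N$, and $0$ otherwise.
\end{itemize}
The conditions $a_i+m\geq N$ say that any two nonzero coefficients sum to at
least $N$. So the paths from $(0,0,N)$ to layer $n$ correspond exactly to the
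vectors $a$ that have pitch at most 2 and satisfy \eqref{eq:cost}. The case
$a_i<m=N$ of the second rule occurs exactly at the first light item, so the
path of $a$ has length $L(a)$.

The witnesses are therefore the paths from $(0,0,N)$ to layer $n$ of length
less than 1. The digraph has $O(n^2N^3)$ arcs, and one pass through its layers
finds a shortest such path.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The oracle has three steps.
\begin{enumerate}
\item If $\bar x$ violates an inequality defining $P$, return that inequality.
\item If Lemma~\ref{lem:path} finds a witness $a$, return $a^Tx\geq N$.
\item Otherwise, return $\bar y$.
\end{enumerate}
An inequality returned in the first two steps lies in ${\cal F}_2$ and is
violated by $\bar x$. In the third step $\bar x\in P$, so
$\bar x\leq\bar y\leq(1+\epsilon)\bar x$ and $\bar y\in P$. By
Lemma~\ref{lem:round}, $\bar y$ also satisfies all valid inequalities of pitch
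at most 2. Finally, $N=O(1/\epsilon)$, and every path length is a sum of
distinct items' profits, so the bounds on time and size follow.
\end{proof}

\subsection{Inequalities of pitch $k\geq 3$}\label{sec:higher}

The classification of pitch-2 inequalities does not carry over to pitch 3
\cite[Section~3.3]{FMMS}. Our proof does carry over, if the nodes remember
more. The running time is then polynomial only for fixed $\epsilon$.

\begin{theorem}\label{thm:higher}
For every fixed $k$, the family ${\cal F}_k$ has a $(1+\epsilon)$-oracle. It
uses $(n+1)^{O(k^2/\epsilon)}$ arithmetic operations.
\end{theorem}

\begin{proof}
Only Lemma~\ref{lem:path} has to be replaced. Given $a\in\{0,\dots,N\}^n$ and
$r\in[N]$, let $R_r$ consist of the first $k$ indices $i$ with $a_i=r$, or of
all of them if there are fewer. Let $R=(R_1,\dots,R_N)$ and
$U=R_1\cup\dots\cup R_N$.

Any set of at most $k$ items of $\supp(a)$ can be exchanged for a subset of
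$U$ with the same multiset of coefficients and no smaller profit. Hence
$a^Tx\geq N$ has pitch at most $k$ if and only if $a(S)\geq N$ for every
$k$-subset $S$ of $U$; call $R$ \emph{good} in that case. If $R$ is good, a
violating 0/1 point takes fewer than $k$ items of $\supp(a)$. By the same
exchange, the largest profit of such a point is
\[
\sum_{i:\,a_i=0}p_i+h(R),\qquad
h(R):=\max\{p(S): S\subseteq U,\ a(S)<N\}.
\]
Since $R$ determines $a$ on $U$, we can test goodness and compute $h(R)$ from
$R$ alone, by listing the at most $2^{kN}$ subsets of $U$.

Now use nodes $(i,s,R)$, starting from $i=s=0$ and all $R_r$ empty. The arc
$a_i\in\{0,\dots,N\}$ adds $\lceil n\,a_i\bar x_i\rceil$ to $s$, and is present
if the sum stays below $nN$. It adds $i$ to $R_{a_i}$ if $a_i>0$ and
$|R_{a_i}|<k$. Its length is $p_i$ if $a_i=0$, and $0$ otherwise. The witnesses
are the paths that end at a node $(n,s,R)$ with $R$ good and have length less
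than $1-h(R)$. One shortest path computation gives the distances to all these
nodes. There are at most $(n+1)^{kN}$ choices of $R$, and
$kN=O(k^2/\epsilon)$.
\end{proof}

\section{Integrality gap of the CG closures}\label{sec:CG}

Let $P^{(0)}=P$. The \emph{$t$-th CG closure} $P^{(t)}$ consists of the points
of $P^{(t-1)}$ that satisfy $g^Tx\geq\lceil b\rceil$ whenever $g$ is integral
and $g^Tx\geq b$ holds on $P^{(t-1)}$. It contains every feasible 0/1 point.

In \cite[Section~4.2]{FMMS}, the integrality gap of $P^{(t)}$ is shown to be
unbounded for each fixed $t$. That proof compares consecutive pitches by LP
duality and then applies a theorem of \cite{BZ06}. We use the same instance,
but replace both steps with an induction in the spirit of Chv\'atal, Cook and
Hartmann \cite{CCH}.

\begin{lemma}\label{lem:cg}
Suppose that $u\in P$ satisfies all valid inequalities of the form
$x(I)\geq 1$. Then, for $t\geq 0$, the closure $P^{(t)}$ contains every $v$
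with $\min\{\one,(t+1)u\}\leq v\leq\one$.
\end{lemma}

\begin{proof}
The case $t=0$ follows from $p\geq 0$. Let $t\geq 1$. By induction,
$v\in P^{(t-1)}$. Suppose that $g^Tx\geq b$ holds on $P^{(t-1)}$, with
$g\in\Zz^n$. Let $I=\{i: g_i>0,\ v_i<1\}$, and let $\chi$ be the characteristic
vector of $[n]\setminus I$. Note that $g_iv_i\geq g_i\chi_i$ for every $i$.

If $\chi$ is feasible, then $g^Tv\geq g^T\chi\geq\lceil b\rceil$. Otherwise
$x(I)\geq 1$ is valid, so $u(I)\geq 1$. Obtain $v'$ from $v$ by subtracting
$u_i$ in each coordinate $i\in I$. In these coordinates $v_i\geq(t+1)u_i$, so
$\min\{\one,tu\}\leq v'\leq\one$, and $v'\in P^{(t-1)}$ by induction. Therefore
\[
g^Tv=g^Tv'+\sum_{i\in I}g_iu_i\geq b+1\geq\lceil b\rceil.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:cg}
Let $n\geq 4$ be a square and $\delta>0$. For the instance
\[
\min\ \delta y+\sqrt n\,z+\sum_{i=1}^n x_i\;\;\hbox{ s.t. }\;\;
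(n-\sqrt n)\,y+\frac n2\,z+\sum_{i=1}^n x_i\geq n
\]
in binary variables, the $t$-th CG closure of the natural relaxation has
integrality gap at least $\sqrt n/(4t+4+\delta)$, for every $t\geq 0$.
\end{theorem}

\begin{proof}
A feasible 0/1 point has $z=1$ or $\sum_i x_i\geq\sqrt n$, so it costs at least
$\sqrt n$. Let $u$ be the point with $y=1$, $z=2/\sqrt n$ and all $x_i=2/n$.
It lies in the natural relaxation.

Consider a valid inequality stating that the variables in a set $I$ sum to at
least 1. If $I$ contains $y$, then $u$ satisfies it. If not, the complement of
$I$ contains $y$ and is infeasible, so it contains fewer than $\sqrt n$ of the
$x_i$. Then $I$ contains more than $n-\sqrt n\geq n/2$ of them, and again $u$
satisfies the inequality.

By Lemma~\ref{lem:cg}, the $t$-th closure contains $\min\{\one,(t+1)u\}$, which
costs at most $\delta+4(t+1)$.
\end{proof}

For fixed $t$ and $\delta$ this is the $\Omega(\sqrt n)$ bound of \cite{FMMS}.
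It also shows that the gap stays unbounded after $o(\sqrt n)$ rounds.

\begin{thebibliography}{99}

\bibitem{BFHW} Y.~Benchetrit, S.~Fiorini, T.~Huynh, S.~Weltge.
Characterizing polytopes contained in the 0/1-cube with bounded
Chv\'atal-Gomory rank. arXiv:1611.06593, 2016.

\bibitem{BFMMSZ} D.~Bienstock, Y.~Faenza, I.~Malinovi\'c, M.~Mastrolilli,
O.~Svensson, M.~Zuckerberg. On inequalities with bounded coefficients and
pitch for the min knapsack polytope. \emph{Discrete Optimization} 44, 2022.

\bibitem{BZ04} D.~Bienstock, M.~Zuckerberg. Subset algebra lift operators for
0-1 integer programming. \emph{SIAM Journal on Optimization} 15, 2004.

\bibitem{BZ06} D.~Bienstock, M.~Zuckerberg. Approximate fixed-rank closures of
covering problems. \emph{Mathematical Programming} 105, 2006.

\bibitem{BZ18} D.~Bienstock, M.~Zuckerberg. Simpler derivation of bounded pitch
inequalities for set covering, and minimum knapsack sets. arXiv:1806.07435,
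2018.

\bibitem{CFLP} R.~D.~Carr, L.~K.~Fleischer, V.~J.~Leung, C.~A.~Phillips.
Strengthening integrality gaps for capacitated network design and covering
problems. \emph{Proceedings of SODA}, 2000.

\bibitem{CCH} V.~Chv\'atal, W.~Cook, M.~Hartmann. On cutting-plane proofs in
combinatorial optimization. \emph{Linear Algebra and its Applications}
114/115, 1989.

\bibitem{FMMS} Y.~Faenza, I.~Malinovi\'c, M.~Mastrolilli, O.~Svensson.
On bounded pitch inequalities for the min-knapsack polytope.
\emph{Combinatorial Optimization (ISCO 2018)}, LNCS 10856, 170--182, 2018.
Numbering refers to arXiv:1801.08850.

\bibitem{FHW} S.~Fiorini, T.~Huynh, S.~Weltge. Strengthening convex relaxations
of 0/1-sets using Boolean formulas. \emph{Mathematical Programming} 190, 2021.

\bibitem{IK} O.~H.~Ibarra, C.~E.~Kim. Fast approximation algorithms for the
knapsack and sum of subset problems. \emph{Journal of the ACM} 22, 1975.

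\bibitem{KNT} D.~Klabjan, G.~L.~Nemhauser, C.~Tovey. The complexity of cover
inequality separation. \emph{Operations Research Letters} 23, 1998.

\end{thebibliography}
\end{document}
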